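\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Mm}{M^{\mathrm{mod}}}
\newcommand{\Mp}{M^{\mathrm{par}}}
\newcommand{\Ma}{M^{\mathrm{as}}}
\newcommand{\Zi}{Z^{\mathrm{in}}}
\newcommand{\Zo}{Z^{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Rarefaction waves with an arbitrary left background]{Rarefaction Waves of the Korteweg--de Vries Equation with an Arbitrary Left Background}
\author{Claude}
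\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Korteweg--de Vries initial data which decay on the right and are only bounded from below on the left. We prove that the rarefaction wave $-x/(6t)$ forms in the region $-6c^2t<x<0$ if and only if the Schr\"odinger operator on the left half-line has no essential spectrum below $c^2$. In that case the solution differs from an explicit solution of the Hopf equation by $O(t^{-3})$, provided four moments are finite on the right. Further moments give further terms of the expansion. No smoothness of the data is assumed.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
q_t=6qq_x-q_{xxx},\qquad x\in\R,\quad t>0,
\end{equation}
whose initial profile $q_0$ is real, locally integrable, and satisfies
\begin{equation}\label{hyp}
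\sup_{x\in\R}\int_x^{x+1}\max(-q_0,0)\,dy<\infty,\qquad \int_0^\infty(1+x)^n|q_0(x)|\,dx<\infty
\end{equation}
for some integer $n\ge3$.

In the classical rarefaction problem $q_0(x)\to c^2>0$ as $x\to-\infty$. The solution then consists of solitons for $x>0$, the ramp $-\frac{x}{6t}$ for $-6c^2t<x<0$, and decaying oscillations around $c^2$ for $x<-6c^2t$. This picture was derived formally in \cite{NMPZ,LN}. Andreiev, Egorova, Lange and Teschl \cite{AELT} proved it for $q_0\in C^8(\R)$ approaching both limits exponentially fast. On the ramp they found the term of order $t^{-1}$, with a remainder $O(t^{-4/3})$. The region behind the ramp was completed in \cite{AE}, and the parametrix problem for steplike data was reconsidered in \cite{Pio}. For finite-gap backgrounds see \cite{BS,Zhu}, and for recent work on the edges of the ramp for the modified KdV equation see \cite{FWZ}.

All these papers prescribe a background at $-\infty$. The Cauchy problem does not need one: Rybkin \cite{Ryb} and Grudsky and Rybkin \cite{GR15,GR} constructed a global classical solution under \eqref{hyp}, even with $n=5/2$. As far as we know, its long-time asymptotics have not been found in this generality. We determine exactly when and where it contains a rarefaction wave.

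By the solution $q$ we mean the limit of the solutions with regularized data. Lemma~\ref{lem:conv} shows that this limit exists. It is the solution of \cite{GR}, and for the data of \cite{AELT} it is the solution treated there.

Let $H=-\frac{d^2}{dx^2}+q_0$, let $H_-$ be its Dirichlet restriction to $(-\infty,0)$, and put
\[
E=\inf\sigma_{\mathrm{ess}}(H_-)\in(-\infty,+\infty].
\]
Suppose $E>0$. Then $H$ has finitely many negative eigenvalues $-\kappa_1^2,\dots,-\kappa_N^2$. Let $\phi(k,x)\sim\E^{\I kx}$, $x\to+\infty$, be the Jost solution. For $0<k<\sqrt E$ the reflection coefficient $R(k)$ is defined by requiring $\overline\phi+R\phi$ to be square integrable near $-\infty$. One has $|R|=1$, and $R(0)=-1$ (nonresonant case) or $R(0)=1$ (resonant case). For $0<u<E$ set
\begin{equation}\label{F}
F(u)=-\frac{R(0)}{2\sqrt u}-\sum_{i=1}^N\frac{2}{\sqrt{u+\kappa_i^2}}-\frac1\pi\int_0^{\sqrt u}\frac{\frac{d}{dk}\arg R(k)}{\sqrt{u-k^2}}\,dk .
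\end{equation}
This function belongs to $C^{n-1}(0,E)$; see Lemma~\ref{lem:eta}.

\begin{theorem}\label{main}
Let $q_0$ satisfy \eqref{hyp} and put $\nu=\frac23(n+1)$.

\noindent{\bf A.} Let $E>0$ and let $I\subset(0,E)$ be a compact interval. For large $t$ and $-\frac{x}{6t}\in I$, let $u=u(x,t)$ be the root near $-\frac x{6t}$ of
\begin{equation}\label{hopf}
x+6tu=F(u).
\end{equation}
Then, as $t\to\infty$, uniformly for $-\frac{x}{6t}\in I$,
\begin{equation}\label{asq}
q(x,t)=u+\sum_{3\le l<\nu}\frac{Q_l(u)}{t^l}+O(t^{-\nu}).
\end{equation}
The $Q_l$ are polynomials in $F',\dots,F^{(n-1)}$, given by a finite recursion, and $Q_3=-F'''/2592$.

\noindent{\bf B.} If for some $v>0$
\begin{equation}\label{ray}
\lim_{t\to\infty}\int_{-1}^1|q(y-6vt,t)-v|\,dy=0,
\end{equation}
then $E\ge v$.
\end{theorem}

\begin{corollary}
Let $0<c\le\infty$. Then $q(x,t)+\frac x{6t}\to0$ as $t\to\infty$, locally uniformly with respect to $v=-\frac{x}{6t}\in(0,c^2)$, if and only if $E\ge c^2$. In this case
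\begin{equation}\label{three}
q(x,t)=v+\frac{F(v)}{6t}+\frac{F(v)F'(v)}{36t^2}+O(t^{-8/3}).
\end{equation}
\end{corollary}

The function $u$ solves the Hopf equation $u_t=6uu_x$. For $n\ge4$ we get $q-u=O(t^{-3})$, and this order is exact wherever $F'''\neq0$. For the data of \cite{AELT} every $n$ is allowed, so \eqref{asq} is an expansion to all orders. The second term of \eqref{three} agrees with the computation in \cite[Section~5]{AELT}, where $h'(\xi)=2F(-2\xi)$. (The formula displayed in Theorem~1.1 of that paper carries different constants.)

The theorem covers, for instance, the following behavior on the left.
\begin{itemize}
\item If $q_0\to c^2$, at any rate, then $E=c^2$. If $q_0\to+\infty$, then $E=\infty$, and the ramp reaches every ray in $x<0$.
\item If $q_0$ is periodic for $x<0$, then $E$ is the bottom of the periodic spectrum.
\item If $q_0$ takes the values $c^2$ and $c^2+1$ on unit intervals according to independent coin tosses, then $E=c^2$ almost surely.
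\item If $q_0=c^2$ outside an increasingly sparse infinite sequence of identical wells, then $E$ is the ground state energy of one well. The ramp ends there, although the mean of $q_0$ is $c^2$.
\end{itemize}
We do not treat the two edges of the ramp or the soliton region. For $x<-6Et$ we prove only that the ramp is absent.

The proof of part A uses nonlinear steepest descent \cite{DZ} with an Airy parametrix, as does \cite{AELT}, but in the $\db$ form of McLaughlin and Miller \cite{MM}. The phase of $R$ is absorbed into the $g$-function as in \cite{DVZ}, and higher corrections are found as in \cite{DKMVZ}. The splitting of $R$ into an analytic part and a part determined by the right half-line comes from \cite{Ryb,GR}. The new point is a deformation in which the left half-line enters only through its Weyl function away from $[E,\infty)$. Part B rests on a different idea: an exponential dichotomy along the ray, combined with the Herglotz property.

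Section~\ref{sec:scat} constructs the solution and collects the scattering data. Section~\ref{sec:red} derives a $\db$ problem on the ramp, Section~\ref{sec:par} builds its approximate solution, and Section~\ref{sec:compl} proves part A. Part B is proved in Section~\ref{sec:conv}.

\section{Scattering data and the Cauchy problem}\label{sec:scat}

Write $\la=k^2$ with $\im k\ge0$. By \eqref{hyp}, $H$ is bounded from below and limit point at $-\infty$. Let $m(\la)$ be the logarithmic derivative at $x=0$ of the solution which is square integrable near $-\infty$. Then $-m$ is a Herglotz function whose measure is the spectral measure of $H_-$. Set
\[
f=\phi(k,0),\qquad \hat f=\phi_x(k,0),\qquad \Delta=fm-\hat f,\qquad G=f/\Delta,
\]
and $s=\overline f/f$ for real $k$. The function $G$ is the diagonal Green's function at $0$, so it is Herglotz too. Neither $f$ nor $\Delta$ vanishes for nonreal $\la$, and $f\neq0$ for $\la>0$.

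Replacing $q_0(x)$ by $q_0(x+x_0)$ keeps $E$, multiplies $R$ by $\E^{2\I kx_0}$, and changes $F$ to $F-x_0$. We are therefore free to move the origin.

Differentiation of the Volterra equation for $\E^{-\I kx}\phi$ (see \cite{DT}) shows that $f$ and $\hat f$ are analytic for $\im k>0$. Up to the real axis they are $C^{n-1}$, and $C^n$ away from $k=0$. Moreover,
\begin{equation}\label{jost}
|\partial_k^l(f-1)|\le C/|k|,\qquad |k|\ge1,\quad 0\le l\le n .
\end{equation}

A \emph{regularization} of $q_0$ is a sequence of real $q_{0,j}\in C_c^\infty(\R)$ which satisfy the first condition in \eqref{hyp} uniformly in $j$, and for which
\[
\int_a^\infty(1+|x|)^n|q_{0,j}-q_0|\,dx\to0\quad\text{for every }a\in\R.
\]
One is obtained by truncating and mollifying. The index $j$ marks all objects attached to $q_{0,j}$. In particular, $q_j(x,t)$ is the Schwartz solution of \eqref{kdv}.

Choose $\beta>0$ with $H,H_j\ge1-\beta^2$. The functions $f_j,\hat f_j$ converge to $f,\hat f$ with the derivatives just listed, and \eqref{jost} holds for $f_j-f$ with a constant tending to zero. By the limit point property, $m_j\to m$ and $G_j\to G$ locally uniformly off $[1-\beta^2,\infty)$. By the Herglotz representation,
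\begin{equation}\label{herg}
|m_j(\la)|+|G_j(\la)|\le C(1+|\la|)^2
\end{equation}
at any fixed positive distance from this half-line, uniformly in $j$.

Let $\mathcal C_j,\mathcal S_j$ be the solutions of the Lax system
\begin{equation}\label{lax}
-y_{xx}+q_jy=\la y,\qquad y_t=(2q_j+4\la)y_x-(q_j)_xy
\end{equation}
for which $Y_j=\left(\begin{smallmatrix}\mathcal C_j&\mathcal S_j\\ \partial_x\mathcal C_j&\partial_x\mathcal S_j\end{smallmatrix}\right)$ equals $\id$ at $x=t=0$. The matrix $Y_j$ is entire in $\la$, real for real $\la$, and has determinant one. Let $\phi_j,\phi_{1,j}$ be the right and left Jost solutions of $q_j(\cdot,t)$, and $T_j$ the transmission coefficient. Classical scattering theory \cite{DT,Mar} gives
\begin{equation}\label{PhiP}
\begin{aligned}
\Phi_j&:=f_j\mathcal C_j+\hat f_j\mathcal S_j=\E^{4\I k^3t}\phi_j(k,x,t),\\
P_j&:=\mathcal C_j+m_j\mathcal S_j=\frac{\Delta_jT_j}{-2\I k}\,\E^{-4\I k^3t}\phi_{1,j}(k,x,t).
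\end{aligned}
\end{equation}
The diagonal Green's function at $(x,t)$ is
\begin{equation}\label{green}
G_j^{x,t}=\frac{\Phi_jP_j}{\Delta_j}=\frac1{2\sqrt{-\la}}\Big(1+\frac{q_j(x,t)}{2\la}+o(\la^{-1})\Big),\qquad \la\to\infty .
\end{equation}

\begin{lemma}\label{lem:conv}
The solutions $q_j$ converge locally uniformly on $\R\times(0,\infty)$ to a limit $q$, which does not depend on the regularization. For each $t>0$ there is $x_1$ such that
\begin{equation}\label{half}
|\E^{-\I kx}\phi_j(k,x,t)-1|\le\tfrac12\qquad\text{for all } j,\quad x\ge x_1,\quad \im k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Move the origin to the right so that \eqref{half} holds at $t=0$ with $x_1=0$. We have $\phi_j=\E^{\I kx}+\int_x^\infty K_j(x,y)\E^{\I ky}dy$ and $q_j=-2\frac d{dx}K_j(x,x)$, where
\begin{equation}\label{march}
K_j(x,y)+\mathcal F_j(x+y)+\int_x^\infty K_j(x,y')\mathcal F_j(y'+y)\,dy'=0
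\end{equation}
is the Marchenko equation at time $t$.

The scattering relation gives $R_j=(1-s_j)-A_j$ with $A_j=1+2\I kG_jf_j^{-2}$. The function $A_j$ is meromorphic for $\im k>0$ and is $O(k^{-1})$ at infinity. Its residues at the eigenvalues are $-\I$ times the norming constants. Shifting the contour past these poles therefore absorbs the discrete part of the kernel:
\begin{equation}\label{kernel}
2\pi\mathcal F_j(y)=\int_\R(1-s_j)\E^{\I ky+8\I k^3t}dk-\int_{\R+\I\beta}A_j\E^{\I ky+8\I k^3t}dk .
\end{equation}

In the second integral the exponential is Gaussian in $\re k$ and carries the factor $\E^{-\beta y}$, and \eqref{herg} applies. In the first, $1-s_j$ and $k(1-s_j)$ converge uniformly on $\R$ together with two derivatives. For $y\ge1$, two integrations by parts bound this integral and its $y$-derivative by $C\int(k^2+y)^{-2}dk=Cy^{-3/2}$. For bounded $y$ we integrate by parts only where $|k|$ is large. The same bounds apply to differences. Hence $(1+|y|)^{3/2}\mathcal F_j$ and $(1+|y|)^{3/2}\partial_y\mathcal F_j$ converge uniformly on every half-line $y\geq y_0$, locally uniformly in $t>0$. The limit $\mathcal F$ depends only on $q_0$.

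Let $\mathcal H_x$ be the operator with kernel $\mathcal F(y+y')$ on $(x,\infty)$. It is compact on $L^1$ and $L^2$. On $L^2$ we have $1+\mathcal H_x\ge0$, because this holds for each $j$. We claim that $1+\mathcal H_x$ is invertible on $L^1$. A null vector $p\ne0$ is bounded, so it lies in $L^2$. Extend it by zero. By positivity it is a null vector of $1+\mathcal H_{x'}$ for every $x'<x$. Thus $\int\mathcal F(y+y')p(y')dy'=-p(y)$ on all of $\R$. The functions $p(\cdot-a)+p(\cdot+a)$, $0\le a\le1$, satisfy the same identity. They span an infinite-dimensional null space of $1+\mathcal H_{x-1}$, which contradicts compactness.

It follows that $K_j(x,x+\cdot)$ and its $x$-derivative converge in $L^1(0,\infty)$. By \eqref{march} they also converge uniformly, which gives the convergence of $q_j$. For large $x$ the $L^1$ norm of $K_j(x,\cdot)$ is at most $\frac12$, which gives \eqref{half}.
\end{proof}

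The same argument applies to the truncations of $q_0$ used in \cite{GR}, so $q$ is the solution constructed there. For the data of \cite{AELT}, moving the contour in \eqref{kernel} back to $\R$ gives the usual steplike Marchenko kernel.

Now let $0<b<E$. The solutions at energy $b$ have finitely many zeros on a left half-line. We may thus move the origin to the left so that $H_-\ge b$. Then $m$ is analytic off $[b,\infty)$ and real on $(-\infty,b)$. Define $\eta$ on $(-\infty,b)$ by $\eta(-\infty)=0$ and
\[
d\eta=\sum_{i=1}^N\delta_{-\kappa_i^2}+\frac{R(0)}4\,\delta_0+\frac{1}{2\pi}\mathbf 1_{\la>0}\,d\arg R(\sqrt\la).
\]

\begin{lemma}\label{lem:eta}
The number $N$ is finite, and $R=-\overline\Delta/\Delta$ is $C^1$ on $[0,\sqrt b)$ and $C^n$ on $(0,\sqrt b)$. The function $\arg\Delta$ is bounded in $\C^+$ near each point of $(-\infty,b)$. Except at $0$ and the eigenvalues,
\begin{equation}\label{argD}
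\arg\Delta(\la+\I0)=-\pi\eta(\la)-\tfrac\pi4\mathbf 1_{\la>0}.
\end{equation}
Finally, $F(u)=-2\int_{-\infty}^u(u-v)^{-1/2}d\eta(v)$ and $F\in C^{n-1}(0,b)$.
\end{lemma}

\begin{proof}
For $0<\la<b$ the left Weyl solution is $(\Delta\overline\phi-\overline\Delta\phi)/(-2\I k)$, which gives the formula for $R$. Also $\im(\overline f\Delta)=-k$, so $|\Delta|\ge k/|f|$. Since $\Delta$ is $C^2$ in $k$ near $0$, either $\Delta(0)\neq0$, or $\Delta=-\I k\,C(1+o(1))$ with a real $C\ne0$. These cases give $R(0)=-1$ and $R(0)=1$, and in both $R$ is $C^1$ up to $0$.

The negative eigenvalues are the zeros of $\Delta$, and these zeros are simple. By the above they do not accumulate at $0$. Far to the left $\Delta>0$. Its argument drops by $\pi$ at each eigenvalue, and by $\pi/2$ at $0$ in the resonant case. On $(0,b)$ we have $d\arg\Delta=-\frac12d\arg R$. This proves \eqref{argD}. The formula for $F$ restates \eqref{F}, and its regularity follows from $\eta'\in C^{n-1}(0,b)$.
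\end{proof}

\section{Reduction to a $\db$ problem in the region $-6Et<x<0$}\label{sec:red}

Choose $b<E$ and $\delta>0$ so that the closed $5\delta$-neighborhood of $I$ lies in $(0,b)$. Place the origin as in Lemma~\ref{lem:eta}. For large $t$, equation \eqref{hopf} has exactly one root $u$ within $\delta$ of $I$. The constants $C,c_0>0$ below do not depend on $u$, on large $t$, or on large $j$.

We work in $\im\la\ge0$ and set
\[
z=u-\la,\qquad r=\sqrt z\quad(\re r\ge0,\ \im r\le0),\qquad \Theta=4tr^3-F(u)r .
\]
By \eqref{hopf}, for fixed $x$ and $t$,
\begin{equation}\label{phase}
\Theta=\I(kx+4k^3t)+O(k^{-1}),\qquad k\to\infty .
\end{equation}

STEP 1 (conjugation). With the principal branch of the logarithm, put
\[
\log B=\int_{-\infty}^u\log\frac{r-\sqrt{u-v}}{r+\sqrt{u-v}}\,d\eta(v),\qquad \Lambda=(-\I k)^{1/2}B,\qquad D=\frac\Lambda\Delta .
\]

\begin{lemma}\label{lem:B}
The function $\log B$ is analytic in $\C^+$, continuous up to $(0,\infty)\setminus\{u\}$, bounded for $|z|\le4\delta$, and $O(k^{-1})$ at infinity. On $(u,\infty)$ we have $|\Lambda|^2=k$. The function $D$ extends analytically across $(-\infty,u)$ and is positive there. For $0<\la<u$,
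\begin{equation}\label{abel}
\log|B(\la)|=\frac12\int_\la^u\frac{F(v)\,dv}{\sqrt{v-\la}} .
\end{equation}
\end{lemma}

\begin{proof}
On $(0,u]$ the measure $d\eta$ has a continuous density, and the logarithm is integrable. This gives the claims about $\log B$. The fraction under the logarithm lies in the lower half-plane, and it has modulus one for $\la>u$. For real $\la<u$ it is negative exactly when $v<\la$. Hence $\arg B$ is bounded and has boundary value $-\pi\eta(\la)$.

By \eqref{argD}, $\arg D$ vanishes on $(-\infty,u)$ apart from finitely many points. It is locally bounded, so the reflection principle applies to $\log D$. Formula \eqref{abel} follows from Fubini's theorem and
\[
\int_{\max(v,\la)}^u\frac{dy}{\sqrt{(y-\la)(y-v)}}=\log\Big|\frac{r+\sqrt{u-v}}{r-\sqrt{u-v}}\Big|.\qedhere
\]
\end{proof}

STEP 2 (extension). Regard $s$ as a function of $\la>0$. For $\re\la\ge u-4\delta$ take its pseudoanalytic extension \cite{Dyn}
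\[
s^\sharp(\la)=\sum_{l=0}^{n-1}\frac{s^{(l)}(\re\la)}{l!}(\I\im\la)^l .
\]
By \eqref{jost},
\begin{equation}\label{dbs}
|\db s^\sharp|\le C(1+\re\la)^{-1/2}|\im\la|^{n-1}.
\end{equation}
The function $\Delta^\sharp=s^\sharp\Delta+2\I k/f$ equals $\overline\Delta$ on $[u-4\delta,b)$. After decreasing $\delta$, it has no zeros in $|z|\le4\delta$. Define
\[
\rho=\frac{B^2\Delta^\sharp}{2\Delta}=\frac{B^2}2\Big(s^\sharp+\frac{2\I kG}{f^2}\Big),\qquad w=\frac k{\Delta\Delta^\sharp},\qquad h=\frac1{2r}\log\frac{D^2}{w},
\]
the last two for $|z|\le4\delta$, with the logarithm real for $\la<u$. Then $\rho=\frac\I2\E^{2rh}$. On the real axis $w=k/|\Delta|^2=\im G$.

\begin{lemma}\label{lem:h}
Let $h_l=(-2)^lF^{(l)}(u)/(2l+1)!!$ and $\varepsilon=r\big(h-\sum_{l=0}^{n-1}h_lz^l\big)$. For $|z|\le2\delta$,
\[
|\varepsilon|\le C|z|^n,\qquad |\db\varepsilon|\le C|\im\la|^{n-1}.
\]
\end{lemma}

\begin{proof}
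The second bound follows from $\db\varepsilon=-\frac12\db\log w$ and \eqref{dbs}.

For $\la>u$ we have $|D|^2=w$ and $r\in\I\R$, so $h$ is real on both sides of $u$. Extend it by reflection to the punctured disc. Since $h=O(|z|^{-1/2})$, the bound $|\db h|\le C|z|^{n-3/2}$ holds in the whole disc in the sense of distributions. Thus $h$ is the sum of an analytic function and the Cauchy transform of $\db h$. Expanding the Cauchy kernel at $u$ gives a polynomial of degree less than $n$, plus a remainder bounded by
\[
C|z|^n+C|z|^n\iint\frac{dA(\mu)}{|\mu-u|^{3/2}|\mu-\la|}\le C|z|^{n-1/2}.
\]
Here $dA$ is area measure. For real $\la<u$ we have $rh=\log|B|$. Inserting the Taylor expansion of $F$ into \eqref{abel} identifies the coefficients of the polynomial as $h_l$.
\end{proof}

Since $h_0=F(u)$, the local phase has a zero of order $3/2$ at $u$:
\[
g:=\Theta+r\sum_{l=0}^{n-1}h_lz^l=r^3\big(4t+p(z)\big),\qquad p(z)=\sum_{l=1}^{n-1}h_lz^{l-1}.
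\]

STEP 3 (deformation). Let $\alpha=\arg(\la-u)\in[0,\pi]$. Take smooth cutoffs $\chi_1(\alpha)$ and $\chi_2(\alpha)$ such that
\begin{itemize}
\item $\chi_1=1$ for $\alpha\ge\frac{5\pi}6$ and $\chi_1=0$ for $\alpha\le\frac{3\pi}4$,
\item $\chi_2=1$ for $\alpha\le\frac\pi6$ and $\chi_2=0$ for $\alpha\ge\frac\pi3$.
\end{itemize}
We have $\re r^3=-|z|^{3/2}\sin\frac{3\alpha}2$. For large $t$ and $|z|\ge\delta$ this gives
\begin{equation}\label{sign}
\re\Theta\ge c_0t|z|^{3/2}\ \text{ on }\supp\chi_1,\qquad \re\Theta\le-c_0t|z|^{1/2}\im\la\ \text{ on }\supp\chi_2 .
\end{equation}
Since $p$ has real coefficients, $g$ satisfies the same inequalities for $|z|\le2\delta$.

Let $\chi_3$ be a smooth cutoff equal to $1$ for $|z|\le2\delta$ and to $0$ for $|z|\ge3\delta$. Put $G^\sharp=\I\chi_3w+(1-\chi_3)G$ and
\[
\mathcal N=\begin{pmatrix}D&f/\Lambda\\ Dm&\hat f/\Lambda\end{pmatrix}U,\qquad U=\begin{pmatrix}1&-\chi_1G^\sharp D^{-2}\\ \chi_2\rho&1\end{pmatrix}.
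\]
Then $\det\mathcal N=-1$ and $\db\mathcal N=\mathcal N\,\db U$. Multiplying out, we find
\begin{equation}\label{left}
\mathcal N=\begin{pmatrix}D&(G-G^\sharp)/D\\ Dm&((G-G^\sharp)m-1)/D\end{pmatrix}\qquad\text{where }\chi_1=1,
\end{equation}
\begin{equation}\label{right}
\mathcal N=\begin{pmatrix}s^\sharp f&f\\ s^\sharp\hat f-2\I k/f&\hat f\end{pmatrix}\begin{pmatrix}\frac{\Lambda}{-2\I k}&0\\0&\frac1\Lambda\end{pmatrix}\qquad\text{where }\chi_2=1 .
\end{equation}
The matrix \eqref{left} is analytic at $0$ and at the eigenvalues. The matrix \eqref{right} does not contain $m$. This is why the spectrum of $H_-$ above $b$ plays no role.

For real $\la\ne u$ define a real two-dimensional space of row vectors by
\[
\Pi_\la=\R^2\quad(\la<u),\qquad \Pi_\la=\{(\tfrac\I2\overline y,\ y):y\in\C\}\quad(\la>u).
\]
The rows of $\mathcal N(\la)$ lie in $\Pi_\la$. For $\la<u$ this holds because $G-G^\sharp=\chi_3\re G$ is real. For $\la>u$ it follows from $s\hat f-2\I k/f=\overline{\hat f}$ and $|\Lambda|^2=k$. Right multiplication by $\E^{\Theta\sigma_3}$ or $\E^{g\sigma_3}$, where $\sigma_3=\operatorname{diag}(1,-1)$, preserves $\Pi_\la$.

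It remains to attach $\mathcal N$ to the solutions $q_j$. Fix $\varrho>\beta^2+b+1$. For $|\la|\ge\varrho$ define $\mathcal N_j$ by the same formulas, with $f_j,\hat f_j,m_j$ in place of $f,\hat f,m$, but with $B$ and $\Lambda$ unchanged. The rows of $\mathcal N_j$ again lie in $\Pi_\la$. By \eqref{right} and the convergence stated in Section~\ref{sec:scat}, $\mathcal N_j\to\mathcal N$ and $\db\mathcal N_j\to\db\mathcal N$ uniformly on $\varrho\le|\la|\le2\varrho$, $\im\la\ge0$. Let $\chi_\infty$ be a smooth cutoff equal to $1$ for $|\la|\le\varrho$ and to $0$ for $|\la|\ge2\varrho$. Set
\[
\Psi=(\mathcal C_j,\ \mathcal S_j)\big(\chi_\infty\mathcal N+(1-\chi_\infty)\mathcal N_j\big)\E^{\Theta\sigma_3},\qquad
\omega=|\im\la|^{n-1}\E^{-c_0t|z|^{1/2}|\im\la|}.
\]
We write $o_j$ for a function supported in $\varrho\le|\la|\le2\varrho$ which tends to zero uniformly as $j\to\infty$ with $x,t$ fixed.

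\begin{theorem}\label{thm:psi}
Let $t$ be large, and let $j$ be large depending on $x$ and $t$.
\begin{enumerate}
\item[(a)] $\Psi$ is continuous on $\overline{\C^+}\setminus\{u\}$, bounded near $u$, and of at most polynomial growth. For real $\la\neq u$, $\Psi(\la)\in\Pi_\la$.
\item[(b)] $\db\Psi=\Psi\Omega$ in $\C^+$, where
\begin{equation}\label{Omin}
\Omega=\begin{pmatrix}0&-\I\E^{-2g}\,\db(\chi_1\E^{-2\varepsilon})\\ \frac\I2\E^{2g}\,\db(\chi_2\E^{2\varepsilon})&0\end{pmatrix},\qquad|z|\le2\delta,
\end{equation}
\begin{equation}\label{Omout}
|\Omega|\le C(1+|\la|)^{-1/2}\omega+C\E^{-c_0t|z|^{3/2}}+o_j,\qquad|z|\ge\delta .
\end{equation}
For $|\la|\geq2\varrho$, $\Omega$ vanishes outside $\supp\chi_1\cup\supp\chi_2$.
\item[(c)] As $\la\to\infty$ along the ray $\alpha=\pi/2$, we have $r^{1/2}\Psi\to(\frac12,1)$ and $\Psi_1\Psi_2=G_j^{x,t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
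Continuity and the boundary condition follow from \eqref{left} and \eqref{right}, since $\mathcal C_j,\mathcal S_j$ are real entire functions. For $|\la|\ge2\varrho$, \eqref{PhiP} gives
\[
\Psi=\Big(\frac{\Lambda T_j\phi_{1,j}}{-2\I k}\E^{\Theta-4\I k^3t},\ \frac{\phi_j}\Lambda\E^{4\I k^3t-\Theta}\Big)\,\E^{-\Theta\sigma_3}U_j\E^{\Theta\sigma_3}.
\]
By \eqref{phase} the row vector is $r^{-1/2}((\frac12,1)+o(1))$, uniformly in $\overline{\C^+}$ for fixed $j$. The matrix factor grows at most polynomially by \eqref{sign}, and it equals $\id$ for $\alpha=\pi/2$. This proves (a) and (c).

For $|\la|\le\varrho$ we have $\Omega=\E^{-\Theta\sigma_3}(\db U)\E^{\Theta\sigma_3}$, which gives \eqref{Omin}. For $|\la|\ge2\varrho$ the same formula holds with $U_j$. In between it holds with $U$, up to a term $o_j$. For $|z|\ge\delta$, the term containing $\chi_2\db s^\sharp$ is bounded by \eqref{dbs} and \eqref{sign}. Every other term is supported either in $\supp\chi_1\cap\supp\chi_3$, or where $\db\chi_1$ or $\db\chi_2$ is nonzero. On these sets the coefficients are polynomially bounded, by \eqref{jost} and \eqref{herg}, and the exponentials are $O(\E^{-c_0t|z|^{3/2}})$. Decreasing $c_0$ gives \eqref{Omout}.
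\end{proof}

\section{The model solution and the parametrix}\label{sec:par}

The model problem is the one with $\Omega=0$. We take its matrix solution
\[
\Mm=r^{-\sigma_3/2}\begin{pmatrix}\frac12&1\\-\frac12&1\end{pmatrix}.
\]
It has determinant one, and its rows lie in $\Pi_\la$ on the real axis.

For $|z|\le2\delta$ introduce $\zeta=z\big(6t+\frac32p(z)\big)^{2/3}$, so that $g=\frac23\zeta^{3/2}$. For large $t$ this map is conformal, real on the real axis, and takes $\im\la\ge0$ into $\im\zeta\le0$. Define
\[
\Mp=\sqrt\pi\Big(\frac\zeta z\Big)^{\sigma_3/4}\begin{pmatrix}\Ai&\Bi+\I\Ai\\ \Ai'&\Bi'+\I\Ai'\end{pmatrix}(\zeta)\begin{pmatrix}1&-\I\chi_1\\ \frac\I2\chi_2&1\end{pmatrix}\E^{g\sigma_3}.
\]
Again the determinant is one and the rows lie in $\Pi_\la$. Moreover, $\db\Mp=\Mp\Omega_0$, where $\Omega_0$ is \eqref{Omin} with $\varepsilon=0$.

The derivatives of $\chi_1,\chi_2$ are $O(|z|^{-1})$ and are supported where $\im\la\ge c_0|z|$. Lemma~\ref{lem:h} and the bounds \eqref{sign} for $g$ therefore give
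\begin{equation}\label{diff}
|\Omega-\Omega_0|\le C\omega,\qquad|z|\le2\delta .
\end{equation}

Next we use $\Bi(\zeta)\pm\I\Ai(\zeta)=2\E^{\pm\I\pi/6}\Ai(\E^{\pm2\pi\I/3}\zeta)$ and the Airy expansions \cite[\S9.7]{DLMF}. The first column of the product involves $(1-\chi_2)\Ai+\frac\I2\chi_2(\Bi-\I\Ai)$. The two functions combined here have the same expansion on the supports of their cutoffs. In the second column the term with $\chi_1$ is exponentially small. Hence, as $\zeta\to\infty$, uniformly in $\alpha$,
\begin{equation}\label{V}
r^{\sigma_3/2}\Mp(\Mm)^{-1}r^{-\sigma_3/2}\sim\sum_{l\ge0}\begin{pmatrix}a_{2l}\,g^{-2l}&a_{2l+1}\,g^{-2l-1}\\ b_{2l+1}\,g^{-2l-1}&b_{2l}\,g^{-2l}\end{pmatrix},
\end{equation}
with $a_0=b_0=1$, $a_1=\frac5{72}$, $b_1=-\frac7{72}$, $a_2=\frac{385}{10368}$. Treating $|\zeta|\le1$ separately, we obtain
\begin{equation}\label{size}
\Mp=(|r|+t^{-1/3})^{-\sigma_3/2}\,O(1),\qquad|z|\le2\delta .
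\end{equation}

Put $\tau=4t$. On the annulus $\delta\le|z|\le2\delta$, \eqref{V} gives
\[
\Mp(\Mm)^{-1}\sim\id+\sum_{l\ge1}V_l(z)\tau^{-l}.
\]
The $V_l$ are Laurent polynomials in $z$, whose coefficients are real polynomials in $h_1,\dots,h_{n-1}$. In particular,
\[
V_1=\begin{pmatrix}0&a_1z^{-2}\\ b_1z^{-1}&0\end{pmatrix},\quad V_2=\begin{pmatrix}a_2z^{-3}&-a_1pz^{-2}\\-b_1pz^{-1}&b_2z^{-3}\end{pmatrix},\quad (V_3)_{11}=-2a_2pz^{-3}.
\]
Define polynomials $\Zi_l$ in $z$, and polynomials $\Zo_l$ in $z^{-1}$ without constant term, by
\begin{equation}\label{rec}
\Zo_l-\Zi_l=V_l+\sum_{i=1}^{l-1}\Zi_iV_{l-i}.
\end{equation}
Let $\ell$ be the largest integer less than $\nu$. Put $\Zi=\id+\sum_{l=1}^\ell\Zi_l\tau^{-l}$, and define $\Zo$ in the same way. Both are real on the real axis, and
\begin{equation}\label{match}
\Zi\Mp-\Zo\Mm=O(t^{-\nu}),\qquad\delta\le|z|\le2\delta .
\end{equation}

\begin{lemma}\label{lem:d}
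Write the first row of $\Zo$ as $(1,0)+(d_1^0,d_2^0)z^{-1}+O(z^{-2})$. Then $d_2^0=O(t^{-2})$. If $n=3$, then $d_1^0=0$. If $n\ge4$, then
\[
d_1^0=-\tfrac{35}{432}h_3\tau^{-3}+O(t^{-4}).
\]
\end{lemma}

\begin{proof}
We have $\Zi_1=0$ and $\Zo_1=V_1$, whose first row has no $z^{-1}$ term. Next, $(\Zo_2)_{11}=a_2z^{-3}$. This settles the case $n=3$, where $\ell=2$. For $n\ge4$ we have $(\Zi_2)_{12}=a_1h_3+O(z)$. By \eqref{rec}, the coefficient of $z^{-1}$ in $(\Zo_3)_{11}$ is $(a_1b_1-2a_2)h_3=-\frac{35}{432}h_3$.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:compl}

Let $\chi_0$ be a smooth cutoff equal to $1$ for $|z|\le\delta$ and to $0$ for $|z|\ge2\delta$. Set
\[
\Ma=\chi_0\Zi\Mp+(1-\chi_0)\Zo\Mm,\qquad e=\Psi(\Ma)^{-1}.
\]
By \eqref{match}, $\Ma$ is invertible for large $t$. For real $\la\ne u$ its rows form a real basis of $\Pi_\la$, so $e(\la)$ is real. Extend $e$ by $e(\overline\la)=\overline{e(\la)}$. The extension is continuous off $u$ and bounded near $u$. It therefore satisfies, in the sense of distributions on $\C$,
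\[
\db e=eW,\qquad W=\big(\Ma\Omega-\db\Ma\big)(\Ma)^{-1},
\]
where $W$ is extended by the same reflection.

\begin{lemma}\label{lem:W}
Up to terms which tend to zero as $j\to\infty$, the first column of $W$ is $O(t^{-\nu})$ in $L^1(\C)$. Up to such terms,
\[
\|W\|_{L^1}=O(t^{1/3-\nu}),\qquad\|W\|_{L^\infty}=O(t^{5/3-\nu}).
\]
\end{lemma}

\begin{proof}
For $|z|\le\delta$ we have $W=\Ma(\Omega-\Omega_0)(\Ma)^{-1}$. Since $\Zi=\id+O(t^{-1})$, the matrix $\Ma$ also satisfies \eqref{size}. By \eqref{diff}, $|W_{12}|\le Ct^{1/3}\omega$, and the other entries are at most $C\omega$.

On the annulus, $\db\Ma=O(t^{-\nu})$ by \eqref{match}, because $\Omega_0$ is exponentially small there. For $|z|\ge2\delta$ we have $\db\Ma=0$. For all $|z|\ge\delta$, conjugation by $\Ma$ costs at most a factor $C(1+|\la|)^{1/2}$, so \eqref{Omout} bounds the term containing $\Omega$.

Finally, the substitution $z=t^{-2/3}z'$ gives
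\[
\|\omega\|_{L^\infty}=Ct^{-2(n-1)/3}=Ct^{4/3-\nu},\qquad\|\omega\|_{L^1}=Ct^{-\nu}.
\]
The last integral is finite because integration over $\im z'$ leaves $O(|\re z'|^{-n/2})$ at infinity, and $n\ge3$.
\end{proof}

Consider the operator
\[
(\mathcal K y)(\la)=\frac1\pi\iint_\C\frac{y(\mu)W(\mu)}{\la-\mu}\,dA(\mu)
\]
on $L^\infty(\C)$. Its norm is at most $C\|W\|_{L^1}^{1/2}\|W\|_{L^\infty}^{1/2}$, which is less than $\frac14$ for large $t$ and $j$. Hence $\mathcal E=\id+\mathcal K\mathcal E$ has a solution which is bounded, has a bounded inverse, and tends to $\id$ at infinity.

The vector $e\mathcal E^{-1}$ is entire. By Theorem~\ref{thm:psi} it grows at most polynomially and tends to $(1,0)$ along the ray $\alpha=\pi/2$. So it is constant. Thus $e=(1,0)+\mathcal Ke$, and $|e|\le C$.

At infinity the support of $W$ stays at a positive angle from this ray. Dominated convergence therefore gives, along the ray,
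\[
\Psi(\Mm)^{-1}=e\Zo=(1,0)+\frac{(d_1,d_2)}z+o(z^{-1}),
\]
where
\[
(d_1,d_2)=(d_1^0,d_2^0)-\frac1\pi\iint eW\,dA .
\]
Multiplying by $\Mm$ and using $r^2=z$, we get
\[
\Psi_1\Psi_2=\frac1{2r}\Big(1+\frac{2d_1-d_2^2}z+o(z^{-1})\Big).
\]
Comparison with Theorem~\ref{thm:psi}(c) and \eqref{green} yields
\[
q_j(x,t)=u-4d_1+2d_2^2 .
\]

By Lemma~\ref{lem:W}, $d_1-d_1^0=O(t^{-\nu})$ and $d_2-d_2^0=O(t^{1/3-\nu})$, up to terms vanishing as $j\to\infty$. Recall that $d_2^0=O(t^{-2})$ and $\nu\ge\frac83$. Letting $j\to\infty$ and using Lemma~\ref{lem:conv}, we obtain
\[
q(x,t)=u-4d_1^0+2(d_2^0)^2+O(t^{-\nu}).
\]
The expression $-4d_1^0+2(d_2^0)^2$ is a polynomial in $t^{-1}$ and $h_1,\dots,h_{n-1}$. By Lemma~\ref{lem:d} it has no terms of order lower than $t^{-3}$. For $n\ge4$ the coefficient of $t^{-3}$ is
\[
\frac{35}{108}\cdot\frac{h_3}{64}=-\frac{F'''(u)}{2592},
\]
since $h_3=-\frac8{105}F'''(u)$. This proves Theorem~\ref{main}~{\bf A}. Expanding the root of \eqref{hopf} gives \eqref{three}.

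\section{Absence of the ramp in the region $x<-6Et$}\label{sec:conv}

Assume \eqref{ray}, and place the origin as in the proof of Lemma~\ref{lem:conv}. The window in \eqref{ray} is then centered at $X(t)=x_*-6vt$ for some $x_*$. Put
\[
\sigma(t)=\int_{-1}^1|q(X(t)+\xi,t)-v|\,d\xi ,
\]
so that $\sigma(t)\to0$. Fix $\la_0<v$. In this section $r=\sqrt{v-\la}$, and $\mathcal U$ is a small disc centered at $\la_0$ on which $\re r^3\ge c_0>0$. We show that $m$ is meromorphic in $\mathcal U$.

\begin{lemma}\label{lem:Y}
For fixed $x\in\R$ and $t>0$, the entire functions $Y_j(x,t,\cdot)$ are locally bounded uniformly in $j$.
\end{lemma}

\begin{proof}
From \eqref{PhiP} and \eqref{green},
\[
\mathcal S_j=\frac{G_j^{x,t}f_j}{\Phi_j}-\frac{G_j\Phi_j}{f_j},\qquad\mathcal C_j=\frac{\Phi_j-\hat f_j\mathcal S_j}{f_j}.
\]
Let $x\in[x_1,x_1+1]$, and let $\la$ range over a bounded part of $\C^+$. By \eqref{half}, $\Phi_j^{\pm1}$ and $f_j^{\pm1}$ are bounded. Also
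\[
\frac1{|G_j^{x,t}|}\ge\im\frac{\partial_x\phi_j}{\phi_j}=\frac{\im\la}{|\phi_j(x)|^2}\int_x^\infty|\phi_j|^2dy\ge\frac{\im\la}{18\im k},
\]
and the same bound holds for $G_j$. By symmetry, $|\mathcal C_j|+|\mathcal S_j|\le C/|\im\la|$ on each disc.

On the circle $|\la|=a$ we have $|\la^2-a^2|=2a|\im\la|$. The maximum principle, applied to $(\la^2-a^2)\mathcal C_j$ and $(\la^2-a^2)\mathcal S_j$, gives local boundedness. The potentials $q_j(\cdot,t)$ are locally bounded uniformly in $j$. So the Schr\"odinger equation extends the bound to the derivatives and to every $x$.
\end{proof}

Condition \eqref{ray} gives no control of derivatives of $q$, so we average the Lax system. Let $\chi\ge0$ be smooth, of integral one, and supported in $(-1,1)$. For a solution $y$ of \eqref{lax} put
\[
Z(t)=\int\chi(x-X(t))\binom{y}{y_x}dx=\mathcal T_j(t,\la)\binom y{y_x}\Big|_{x=X(t)} .
\]
Here $\mathcal T_j$ is an average of transfer matrices across the window, and $\mathcal T_j\to\mathcal T$ locally uniformly in $t$. As $t\to\infty$,
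\[
\mathcal T\to\mathcal T_\infty=\int\chi(\xi)\E^{\xi J}d\xi,\qquad J=\begin{pmatrix}0&1\\ r^2&0\end{pmatrix}.
\]
We take $\supp\chi$ so small that $\mathcal T_\infty$ is invertible on $\overline{\mathcal U}$. Then $\mathcal T$ is invertible for large $t$.

For a test function $\varphi=\varphi(x-X(t))$, integration by parts in \eqref{lax} gives
\[
\frac d{dt}\int\varphi y\,dx=4(\la-v)\int\varphi y_x\,dx+\int(q_j-v)(3\varphi y_x+\varphi'y)\,dx .
\]
Take $\varphi=\chi$ and $\varphi=-\chi'$, and use the Schr\"odinger equation. This yields a linear system $Z'=(-4r^2J+\mathcal R_j)Z$. The matrix $\mathcal R_j$ involves only $q_j-v$ and the transfer matrices on the window. So for large $t$ it converges locally uniformly, and the limiting system is
\begin{equation}\label{ode}
Z'=(-4r^2J+\mathcal R)Z,\qquad|\mathcal R(t,\la)|\le C\sigma(t).
\end{equation}
Both $\mathcal T$ and $\mathcal R$ are analytic in $\la\in\mathcal U$ and real for real $\la$.

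Write $Z=p_+\binom1r+p_-\binom1{-r}$ and $\theta=p_-/p_+$. Then
\[
\theta'=8r^3\theta+\mathcal Q(t,\theta),
\]
where $\mathcal Q$ is a quadratic polynomial in $\theta$ with coefficients $O(\sigma(t))$. For large $t_0$, the right-hand side of
\[
\theta(t)=-\int_t^\infty\E^{8r^3(t-t')}\mathcal Q(t',\theta(t'))\,dt'
\]
is a contraction on the unit ball of $C_b[t_0,\infty)$. Its fixed point $\theta^s$ is the only solution with $|\theta|\le1$ for all $t\ge t_0$. It is analytic in $\la$ and real for real $\la$. Any other solution has $|1/\theta|<1$ at some time. Since $(1/\theta)'=-8r^3/\theta+O(\sigma)$ as long as $|1/\theta|\le1$, it follows that $1/\theta\to0$.

By Lemma~\ref{lem:Y}, a subsequence of $Y_j(X(t_0),t_0,\cdot)$ converges to a real entire matrix $Y$ with $\det Y=1$. Let $\la\in\mathcal U\cap\C^+$ and take $y=P_j$. Along the subsequence, the averages converge to the solution of \eqref{ode} with $Z(t_0)=\mathcal T(t_0)Y\binom1m\neq0$. By \eqref{PhiP}, $P_j$ is the left Weyl solution at every time, so $\im(\overline{P_j}\,\partial_xP_j)<0$. Hence $\binom{y_1}{y_2}=\mathcal T^{-1}Z$ satisfies
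\[
\im(\overline{y_1}y_2)\le0\qquad\text{for all }t\ge t_0 .
\]

Suppose $1/\theta\to0$. Then the direction of $Z$ tends to that of $\binom1{-r}$. So does the direction of $\mathcal T^{-1}Z$, because $\mathcal T_\infty$ is a function of $J$. But $\im(-r)>0$, which contradicts the last inequality. Therefore $\theta=\theta^s$, and $\binom1m$ is a multiple of
\[
Y^{-1}\mathcal T(t_0)^{-1}\Big[\binom1r+\theta^s(t_0)\binom1{-r}\Big].
\]
This vector is analytic and nonzero in $\mathcal U$, and real on $\mathcal U\cap\R$. So $m$ extends meromorphically to $\mathcal U$, with real values on the real axis. Thus $\la_0\notin\sigma_{\mathrm{ess}}(H_-)$. Since $\la_0<v$ was arbitrary, $E\ge v$. This proves Theorem~\ref{main}~{\bf B}, and the corollary follows from parts {\bf A} and {\bf B}.

\begin{thebibliography}{99}

\bibitem{AE} K. Andreiev and I. Egorova, \emph{On the long-time asymptotics for the Korteweg--de Vries equation with steplike initial data associated with rarefaction waves}, J. Math. Phys. Anal. Geom. {\bf 13} (2017).

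\bibitem{AELT} K. Andreiev, I. Egorova, T. L. Lange, and G. Teschl, \emph{Rarefaction waves of the Korteweg--de Vries equation via nonlinear steepest descent}, J. Differential Equations {\bf 261}, 5371--5410 (2016); arXiv:1602.02427.

\bibitem{BS} R. F. Bikbaev and R. A. Sharipov, \emph{The asymptotic behavior, as $t\to\infty$, of the solution of the Cauchy problem for the Korteweg--de Vries equation in a class of potentials with finite-gap behavior as $x\to\pm\infty$}, Teoret. Mat. Fiz. {\bf 78} (1989).

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, and X. Zhou, \emph{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm. Pure Appl. Math. {\bf 52}, 1491--1552 (1999).

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. {\bf 32}, 121--251 (1979).

\bibitem{DVZ} P. Deift, S. Venakides, and X. Zhou, \emph{New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems}, Int. Math. Res. Not. {\bf 1997}, 285--299.

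\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. of Math. {\bf 137}, 295--368 (1993).

\bibitem{Dyn} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. {\bf 60}, 45--70 (1993).

\bibitem{FWZ} E. Fan, Z. Wang, and Y. Zhang, \emph{Painlev\'e XXXIV asymptotics for the defocusing mKdV equation with step-like initial data in transition regions}, arXiv:2606.15747.

\bibitem{GR15} S. Grudsky and A. Rybkin, \emph{Soliton theory and Hankel operators}, SIAM J. Math. Anal. {\bf 47} (2015); arXiv:1310.3873.

\bibitem{GR} S. Grudsky and A. Rybkin, \emph{On classical solutions of the KdV equation}, Proc. Lond. Math. Soc. {\bf 121} (2020); arXiv:1905.08372.

\bibitem{LN} J. A. Leach and D. J. Needham, \emph{The large-time development of the solution to an initial-value problem for the Korteweg--de Vries equation: I. Initial data has a discontinuous expansive step}, Nonlinearity {\bf 21}, 2391--2408 (2008).

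\bibitem{Mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, rev. ed., Amer. Math. Soc., Providence, 2011.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\db$ steepest descent method for orthogonal polynomials on the real line with varying weights}, Int. Math. Res. Not. {\bf 2008}, rnn075.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{NMPZ} S. Novikov, S. V. Manakov, L. P. Pitaevskii, and V. E. Zakharov, \emph{Theory of Solitons}, Consultants Bureau, New York, 1984.

\bibitem{Pio} M. Piorkowski, \emph{Parametrix problem for the Korteweg--de Vries equation with steplike initial data}, arXiv:1908.11340.

\bibitem{Ryb} A. Rybkin, \emph{The Hirota $\tau$-function and well-posedness of the KdV equation with an arbitrary step-like initial profile decaying on the right half line}, Nonlinearity {\bf 24} (2011); arXiv:1012.0052.

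\bibitem{Zhu} X. Zhu, \emph{Direct scattering for the KdV equation with a step-like finite-gap potential: a Riemann--Hilbert approach}, arXiv:2603.02905.

\end{thebibliography}

\end{document}
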